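\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{cor}[theorem]{COROLLARY}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\cal F}}
\newcommand{\CC}{{\cal C}}
\newcommand{\E}{{\cal E}}
\newcommand{\D}{{\sf D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1:}\ }
\newcommand{\bull}{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}
\title{Necessary and Sufficient Conditions for the $L^p-L^{p'}$ Estimate for the
Schr\"odinger Equation on the Half-Line\thanks{AMS classification 34L25, 35P25 and 35Q41.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the $L^p-L^{p'}$ estimate holds for the Schr\"odinger equation on the
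half-line with a potential such that $\sup_{x>0}x\int_x^\infty|V|<\infty$. For nonnegative
short-range potentials and the Dirichlet boundary condition we prove that this bound is itself
necessary and sufficient for the estimate.
\end{abstract}

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}
i\frac{\partial}{\partial t}g(x,t)=Hg(x,t),\qquad g(x,0)=g_0(x),\qquad
x\in\R^+:=(0,\infty),\ t\in\R .
\end{equation}
Here $H$ is a self-adjoint realization in $L^2:=L^2(\R^+)$ of $\tau:=-d^2/dx^2+V(x)$. The
potential is real, and it is integrable on $(a,\infty)$ for every $a>0$. Our main condition is
the scale-invariant bound
\begin{equation}\label{hille}
M:=\sup_{x>0}\;x\int_x^\infty|V(y)|\,dy<\infty ,
\end{equation}
familiar from Hille's work on oscillation theory \cite{hi}. It holds if $|V(x)|\le Cx^{-2}$, and
it also holds if
\begin{equation}\label{moment}
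\int_0^\infty x|V(x)|\,dx<\infty .
\end{equation}
We say that $V$ is of {\it short range} if $\int_0^\infty\min(x,1)|V(x)|\,dx<\infty$. In that
case the {\it Dirichlet realization} is the one with the boundary condition $g(0)=0$.

We call $H$ {\it admissible} if $\tau\phi=z\phi$ has a solution $\phi(z,x)$ that is entire in $z$,
real for real $z$, nontrivial for each $z$, and equal near $x=0$ to a function in $D(H)$. This
only concerns the origin. It means that the restriction of $H$ to $(0,1)$, with the Dirichlet
condition at $1$, has discrete spectrum \cite{kst}. In the limit circle case, and in particular if
$\int_0^1x|V|\,dx<\infty$, every realization is admissible. For $k>0$ let $\psi(k,x)$ be the
positive multiple of $\phi(k^2,x)$ such that $\psi(k,x)=\sin(kx+\delta(k))+o(1)$ as $x\to\infty$,
with $\delta(k)$ real. The generalized Fourier map is
\begin{equation}
(\F g)(k):=\sqrt{2/\pi}\int_0^\infty\psi(k,x)\,g(x)\,dx .
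\end{equation}

We write $\|\cdot\|_r$ for the norm of $L^r$, and ${\cal B}(X,Y)$ for the bounded operators from
$X$ to $Y$. The functions in the Sobolev space $W_{1,r}(\R^+)$ that vanish at zero form the space
$W^{(0)}_{1,r}$. The projector onto the continuous subspace of $H$ is $P_c$. The $L^p-L^{p'}$
estimate is the inequality
\begin{equation}\label{disp}
\left\|e^{-itH}P_c\right\|_{{\cal B}(L^p,L^{p'})}\le C\,|t|^{-(1/p-1/2)},\qquad t\ne0,\quad
1/p+1/p'=1 .
\end{equation}
It is trivial for $p=2$. Weder \cite{we} proved it for $1\le p\le2$, for the Dirichlet
realization, under condition (\ref{moment}). Our first theorem decides when it holds in the whole
class (\ref{hille}), without any assumption on eigenvalues or resonances.

\begin{theorem}\label{t1}(The $L^p-L^{p'}$ estimate).
Let $V$ satisfy (\ref{hille}), let $H$ be admissible, and let $1\le p<2$. Then (\ref{disp}) holds
if and only if $\F$ satisfies the Hausdorff--Young inequality
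\begin{equation}\label{hy}
\|\F g\|_{p'}\le A\,\|g\|_p,\qquad g\in L^p\cap L^2,
\end{equation}
for some $A$. The constant in (\ref{disp}) depends only on $p$, $M$ and $A$. In particular, the
$L^1-L^\infty$ estimate holds if and only if $\sup_{k,x}|\psi(k,x)|<\infty$.
\end{theorem}

Condition (\ref{hy}) can usually be read off from the zero-energy solution $u:=\phi(0,\cdot)$. For
$2\le r\le\infty$ we say that $(Z_r)$ holds if, for some $C$,
\[
\|u\|_{L^r(0,R)}\le C\,\|u\|_{L^r(R,2R)}\qquad\hbox{for all }R>0. \tag{$Z_r$}
\]

\begin{theorem}\label{t2}(The zero-energy condition).
Under the hypotheses of Theorem \ref{t1}, $(Z_{p'})$ implies (\ref{disp}). Conversely,
(\ref{disp}) implies $(Z_{p'})$ if $(Z_2)$ holds, or if $H$ has finitely many eigenvalues and zero
is not one of them.
\end{theorem}

For nonnegative potentials the class (\ref{hille}) is exactly the right one.

\begin{theorem}\label{t3}(Nonnegative potentials).
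Let $V\ge0$ be of short range and let $H$ be the Dirichlet realization. The following are
equivalent: (i) (\ref{disp}) holds for some $p\in[1,2)$; (ii) (\ref{disp}) holds for all
$p\in[1,2]$; (iii) $V$ satisfies (\ref{hille}).
\end{theorem}

Theorem \ref{t2} has the following consequences. We say that $U\ge0$ is a {\it Hardy weight} if
$\int U|g|^2\le\int|g'|^2$ for all $g\in C_0^\infty(\R^+)$. An example is $U=1/(4x^2)$.

\begin{cor}\label{c1}
The estimate (\ref{disp}) holds in each of the following cases.

(a) $V$ satisfies (\ref{moment}), $H$ is any realization, and $1\le p\le2$.

(b) $V$ satisfies (\ref{hille}), its negative part is a Hardy weight, $H$ is the Friedrichs
realization, and $1\le p\le2$. Here the constant depends only on $M$.

(c) For some $c\le0$ we have $x\int_x^{2x}|V(y)-cy^{-2}|\,dy\to0$ as $x\to0$ and as $x\to\infty$,
$H$ is any realization, and $1<p\le2$. If $c<0$, then $p=1$ is also allowed.
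\end{cor}

\begin{cor}\label{c2}(The optimal size condition).
Let $U\ge0$ be of short range. The $L^1-L^\infty$ estimate holds for the Dirichlet realization of
every real $V$ with $|V|\le U$ if and only if $\int_0^\infty xU\,dx<\infty$ or $U$ is a Hardy
weight.
\end{cor}

\begin{cor}\label{c3}(Spherical operators).
Let $V=l(l+1)x^{-2}+V_1$, where $l>-1/2$ and $V_1$ satisfies (\ref{moment}). Let $H$ be the
Friedrichs realization, for which $u$ behaves like $x^{l+1}$ at zero. If $0<l<1$ and
$u(x)=O(x^{-l})$ as $x\to\infty$, then (\ref{disp}) holds for a given $p\in[1,2)$ if and only if
$p'<1/\min(l,1-l)$. In all other cases (\ref{disp}) holds for $1\le p\le2$.
\end{cor}

The main theorem of \cite{we} also contains an estimate in Sobolev spaces, under (\ref{moment}) and
the further assumption $V\in L^1$. The latter is not needed.

\begin{theorem}\label{t4}(The Sobolev estimate).
Let $V$ be of short range and satisfy (\ref{hille}), and let $H$ be the Dirichlet realization. If
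(\ref{disp}) holds for some $p\in[1,2]$, then for the same $p$,
\begin{equation}
\left\|e^{-itH}P_c\right\|_{{\cal B}\left(W^{(0)}_{1,p},W^{(0)}_{1,p'}\right)}\le
C\,|t|^{-(1/p-1/2)} .
\end{equation}
\end{theorem}

We prove Theorem \ref{t1} in Section 2, Theorem \ref{t2} and its corollaries in Section 3, Theorem
\ref{t3} in Section 4, and Theorem \ref{t4} in Section 5. The proof in \cite{we} rests on the
integrability of the Fourier transform of $S(k)-1$, where $S$ is the scattering matrix. Under
(\ref{hille}) this is not available, and we work on one dyadic range of energies at a time. The
main step is to show that (\ref{hy}) forces $\psi$ to be regular in $k$, uniformly over these
ranges.

The closest earlier results are the following. Naumkin and Weder \cite{nw} extended \cite{we} to
general boundary conditions and to integrable matrix potentials with a finite first moment. Thus
Corollary \ref{c1}(a) is essentially known. For the line see \cite{we0}, \cite{gs} and \cite{ekmt},
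where the weakest hypothesis is again a finite first moment. Kova\v r\'\i k and Truc \cite{kotr}
treated $V=l(l+1)x^{-2}$. Kostenko, Teschl and Toloza \cite{ktt} proved $L^1-L^\infty$ decay for the
operators of Corollary \ref{c3} when
$\int_0^1|V_1|+\int_1^\infty x^{\max(2,l+1)}|V_1|<\infty$ and zero is neither a resonance nor an
eigenvalue. They left these exceptional cases open, and Corollary \ref{c3} settles them. For other
boundary conditions see \cite{hkt1}. The result of \cite{hkt2} for $l=-1/2$ is contained in
Corollary \ref{c1}(c), where resonances are not excluded. Smooth potentials with inverse-square
asymptotics were studied in \cite{sss}. In higher dimensions a restricted range of $p$ appears for
inverse-square potentials in \cite{msz}.

Hoshiya and Taira \cite{ht1} proved the $L^1-L^\infty$ estimate on the line for smooth negative
potentials such as $-(1+x^2)^{-3/4}$. Restricting to odd functions, we see that the sign condition
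in Theorem \ref{t3} cannot be dropped. In \cite{ht2} they ask whether the wave operators for slowly
decaying repulsive short-range potentials can be bounded on $L^r$, $r\ne2$. By the intertwining
relation, Theorem \ref{t3} excludes this for $r>2$ on the half-line, and hence for even potentials
on the line. We do not treat matrix potentials, or potentials that are not integrable at infinity.

\section{The $L^p-L^{p'}$ Estimate}

From now on $q:=p'$ and $\sigma:=1/p-1/2=1/2-1/q$. The Wronskian is $[g,h]:=gh'-g'h$. We write
$a\asymp b$ if $a/b$ lies between two positive constants. We fix a smooth function $\zeta$ that is
equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. In this section $H$ is admissible and
$1\le p<2$.

We begin with some facts on the stationary equation. For $\im k\ge0$, $k\ne0$, the Jost solution is
$f(k,x)=e^{ikx}m(k,x)$, where (see \cite{ma})
\begin{equation}\label{jost}
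\begin{split}
m(k,x)&=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}\,V(y)\,m(k,y)\,dy,\\
m'(k,x)&=-\int_x^\infty e^{2ik(y-x)}\,V(y)\,m(k,y)\,dy .
\end{split}
\end{equation}
If (\ref{hille}) holds, iteration gives, for $k>0$,
\begin{equation}\label{mb}
|m(k,x)-1|\le e^{M/(kx)}-1,\qquad x\,|m'(k,x)|\le Me^{M/(kx)} .
\end{equation}
Let $\CC$ be the Banach algebra of functions of $k\in[1/2,2]$ that are H\"older continuous with
exponent $3/4$. For $1\le x\le y$ the factors multiplying $Vm$ in (\ref{jost}) have norm at most
$Cy^{3/4}$ in $\CC$. Moreover, $\int_1^\infty y^{3/4}|V|\,dy\le4M$. Iterating in $\CC$ we obtain
\begin{equation}\label{mh}
\|m(\cdot,x)\|_\CC+\|m'(\cdot,x)\|_\CC\le C(M),\qquad x\ge1 .
\end{equation}

Let $j(k):=[f(k,\cdot),\phi(k^2,\cdot)]$. For $k>0$ we have $[f,\overline f]=-2ik$, and so
$k\phi=\im(\overline j f)$. Hence $j(k)\neq0$ and
\begin{equation}\label{psi}
\psi(k,x)=\frac{k\,\phi(k^2,x)}{|j(k)|}=\im\left(e^{i\delta(k)}f(k,x)\right),\qquad
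e^{i\delta}=\overline j/|j| .
\end{equation}
The kernel of $(H-k^2)^{-1}$ is $\phi(k^2,x)f(k,y)/j(k)$ for $x\le y$. It is meromorphic for
$\im k>0$. It is continuous up to $k>0$, where its imaginary part is $\psi(k,x)\psi(k,y)/k$. By
Stone's formula, $P_c$ is the spectral projector for $(0,\infty)$, $\F$ is a contraction on $L^2$,
and for bounded Borel functions $\varphi$,
\begin{equation}\label{stone}
\varphi(H)P_c=\F^*\varphi(k^2)\F .
\end{equation}
By duality, (\ref{hy}) is equivalent to the same inequality for $\F^*$. Green's identity gives
\begin{equation}\label{green}
\begin{split}
[\phi(z_1,\cdot),\phi(z_2,\cdot)](x)&=(z_1-z_2)\int_0^x\phi(z_1,y)\phi(z_2,y)\,dy,\\
\im\left(\phi'(z,x)\overline{\phi(z,x)}\right)&=-\im z\int_0^x|\phi(z,y)|^2dy .
\end{split}
\end{equation}

We will often rescale. Dilating $H$ we obtain an admissible operator with potential
$\lambda^{-2}V(x/\lambda)$ and generalized eigenfunctions $\psi(\lambda k,x/\lambda)$. It has the
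same constants $M$ and $A$ as $H$.

The next three results do not require (\ref{hille}).

\begin{prop}\label{nec}
The estimate (\ref{disp}) implies (\ref{hy}).
\end{prop}

\pf{Proof} Let $I\subset\R^+$ be compact. By (\ref{jost}) and (\ref{psi}),
\[
\psi(k,x)-\sin(kx+\delta(k))=\int_x^\infty\frac{\sin k(y-x)}{k}\,V(y)\,\psi(k,y)\,dy,
\]
and $\psi$ is bounded on $I\times[1,\infty)$. This difference is the kernel of a compact operator
from $L^2(I)$ to $L^2(1,\infty)$. Indeed, its part with $x\le X$ is Hilbert--Schmidt. By Minkowski's
inequality and Plancherel's theorem, its part with $x>X$ has norm at most $C\int_X^\infty|V|$.

Recall that for $\varphi\in L^2(\R)$, as $t\to\infty$,
\[
\frac1{\sqrt{2\pi}}\int e^{ikx-itk^2}\varphi(k)\,dk-(2it)^{-1/2}e^{ix^2/4t}\varphi(x/2t)\to0
\quad\hbox{in }L^2(\R)
\]
(\cite{rs}, Theorem IX.31). Since $e^{-itk^2}\varphi\to0$ weakly, we conclude that for
$\varphi\in L^2(I)$,
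\[
\F^*(e^{-itk^2}\varphi)(x)+i(2it)^{-1/2}e^{ix^2/4t}(e^{i\delta}\varphi)(x/2t)\to0
\quad\hbox{in }L^2(1,\infty).
\]
By density this is true for all $\varphi\in L^2$. Take $\varphi=\F g$. Then the functions
$(2t)^{1/2}|(e^{-itH}P_cg)(2tk)|\,1_{\{2tk>1\}}$ of $k$ converge to $|\F g|$ in $L^2$. By
(\ref{disp}) their $L^q$ norms are at most $2^\sigma C\|g\|_p$. Passing to a sequence that converges
almost everywhere we obtain (\ref{hy}).\bull

\begin{lemma}\label{quasi}
Assume (\ref{hy}). There is $C_1=C_1(p,A)$ such that $\|h\|_2\le C_1\|(H-E)h\|_2$ for all
$E\ge1/16$ and all $h\in D(H)$ that vanish for $x>2$.
\end{lemma}

\pf{Proof} Let $\Pi$ be the spectral projector of $H$ for $[E-\epsilon,E+\epsilon]$, where
$\epsilon\le1/32$. The set $\{k>0:|k^2-E|\le\epsilon\}$ has length at most $8\epsilon$. By
(\ref{stone}), (\ref{hy}) and H\"older's inequality,
\[
\|\Pi h\|_2\le(8\epsilon)^\sigma\|\F h\|_q\le(16\epsilon)^\sigma A\,\|h\|_2 .
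\]
We choose $\epsilon$ with $(16\epsilon)^\sigma A\le1/2$, and we use
$\|(1-\Pi)h\|_2\le\epsilon^{-1}\|(H-E)h\|_2$.\bull

As in the theory of Hermite--Biehler functions \cite{db}, we introduce
\[
\E(z):=\phi'(z,1)-i\phi(z,1),\qquad w(z,x):=\phi(z,x)/\E(z).
\]
By (\ref{green}),
\begin{equation}\label{hb}
|\E(z)|^2-|\E(\overline z)|^2=4\im z\int_0^1|\phi(z,x)|^2dx .
\end{equation}
Thus $\E$ has no zeros with $\im z>0$. It has no real zeros either, since $\phi$ is real and
nontrivial for real $z$. The point of the next lemma is that only nearby real energies appear on the
right-hand side.

\begin{lemma}\label{mean}
For $0<x<1$, $E\in\R$, $\eta>0$ and $r>0$,
\[
|w(E+i\eta,x)|^r\le\frac{(2\pi^2)^r}{2\eta}\int_{-\eta}^{\eta}|w(E+s,x)|^r\,ds .
\]
\end{lemma}

\pf{Proof} We denote by $\langle\cdot\rangle$ the average over $[E-\eta,E+\eta]$. Let $F(z,\cdot)$
solve $\tau F=zF$ with $F(z,1)=1$ and $F'(z,1)=i$. Then $[F,\phi]=\E$ and
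$\im(F'\overline F)(z,x)=1+\im z\int_x^1|F|^2$. We fix $x$ and omit it from the notation.

The function $F$ is entire of order at most $1/2$, and its zeros $z_n$ lie in the open lower
half-plane. By Hadamard's theorem $F(z)=F(0)\prod(1-z/z_n)$. For $|s|\le\eta$,
\[
|(E+s-z_n)(E-s-z_n)|\le|E-z_n|^2+\eta^2\le|E+i\eta-z_n|^2 .
\]
Hence $|F(E+s)F(E-s)|\le|F(E+i\eta)|^2$, and
\begin{equation}\label{Fm}
\langle\log|F|\rangle\le\log|F(E+i\eta)| .
\end{equation}

Let $G:=wF$. Since $1/G=\phi'/\phi-F'/F$, we have $\im G>0$ for $\im z>0$. Therefore the harmonic
function $\operatorname{Re}(e^{i\pi/4}G^{-1/2})$ lies between $|G|^{-1/2}/\sqrt2$ and $|G|^{-1/2}$.
Being positive, it dominates the Poisson integral of its boundary values. The Poisson kernel for
$E+i\eta$ is at least $1/(2\pi\eta)$ on $[E-\eta,E+\eta]$. It follows that
$\langle|G|^{-1/2}\rangle\le\sqrt2\,\pi\,|G(E+i\eta)|^{-1/2}$. By Jensen's inequality,
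\[
\log|G(E+i\eta)|\le\log(2\pi^2)+\langle\log|G|\rangle .
\]
By (\ref{Fm}) the same inequality holds for $w=G/F$. A second use of Jensen's inequality completes
the proof.\bull

\begin{prop}\label{reg}(Regularity in the energy).
Assume (\ref{hille}) and (\ref{hy}). Then, with $C=C(p,M,A)$,
\begin{equation}\label{rg}
\|e^{i\delta}\|_\CC\le C,\qquad \big\|\,\|\psi(\cdot,x)\|_\CC\,\big\|_{L^q((0,8),dx)}\le C .
\end{equation}
\end{prop}

\pf{Proof} {\it Step 1: the phase.} For $E\in J:=[1/16,16]$ let $v(E,x):=\phi(E,x)/|\E(E)|$. Write
$v(E,1)=\sin\vartheta(E)$ and $v'(E,1)=\cos\vartheta(E)$, with $\vartheta$ smooth. Then
$w=e^{i\vartheta}v$. By Gronwall's inequality $v$ and $v'$ are bounded on $J\times[1,2]$. Lemma
\ref{quasi}, applied to $h=\zeta v$, gives
\begin{equation}\label{vl2}
\|v(E,\cdot)\|_{L^2(0,1)}\le C,\qquad E\in J .
\end{equation}
By (\ref{green}), $\vartheta'(E)=\int_0^1v^2\,dx$, so that $|\vartheta'|\le C$. For $1/4\le k\le4$ put
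\[
d(k):=j(k)/|\E(k^2)|=f(k,1)\cos\vartheta(k^2)-f'(k,1)\sin\vartheta(k^2).
\]
By (\ref{mb}), $|d|\le C$. Evaluating $kv=\im(\overline df)$ and its derivative at $x=1$ we also get
$|d|\ge1/C$. By (\ref{mh}), $\|d\|_\CC\le C$. Moreover,
\begin{equation}\label{psiw}
e^{i\delta}=\overline d/|d|,\qquad\psi(k,x)=k\,|d(k)|^{-1}e^{-i\vartheta(k^2)}\,w(k^2,x).
\end{equation}
This proves the first bound in (\ref{rg}). With (\ref{mh}) and (\ref{psi}) it also shows that
$\|\psi(\cdot,x)\|_\CC\le C$ for $1\le x\le8$. In the rest of the proof $0<x<1$.

{\it Step 2: the size of $w$ at real energies.} Suppose that $\phi(E_1,x)=\phi(E_2,x)=0$ with
$E_1\ne E_2$ in $J$. The function
\[
h:=\big(\phi'(E_2,x)\,\phi(E_1,\cdot)-\phi'(E_1,x)\,\phi(E_2,\cdot)\big)1_{(0,x)}
\]
belongs to $D(H)$, because $h$ and $h'$ vanish at $x$. Its two summands are nonzero, and they are
orthogonal by (\ref{green}). Hence $\|(H-E_1)h\|_2\le|E_1-E_2|\,\|h\|_2$, and Lemma \ref{quasi} gives
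$|E_1-E_2|\ge1/C_1$. So $\psi(\cdot,x)$ has at most $n$ zeros in $[1/4,4]$, where $n\ge1$ depends
only on $C_1$. We define
\[
\Psi(x):=\sum_{\nu=0}^n\left|\int_{1/4}^4k^\nu\,\psi(k,x)\,dk\right| .
\]
By (\ref{hy}) for $\F^*$ we have $\|\Psi\|_q\le C$.

Let $P_x$ be the monic polynomial whose roots are simple and are the points of $(1/4,4)$ where
$\psi(\cdot,x)$ changes sign. Its coefficients are bounded, and $P_x\psi(\cdot,x)$ has constant sign.
Hence $\int_{1/4}^4|P_x\psi|\,dk\le C\Psi(x)$. Since the degree of $P_x$ is at most $n$, we also have
$\int_{1/4}^4|P_x|^{-1/(2n)}dk\le C$. Let $r:=1/(2n+1)$. By (\ref{psiw}) and H\"older's inequality,
\begin{equation}\label{wr}
\int_J|w(E,x)|^r\,dE\le C\int_{1/4}^4|\psi(k,x)|^r\,dk\le C\,\Psi(x)^r .
\end{equation}

{\it Step 3: analytic continuation.} Let $z=E+i\eta$, with $1/8\le E\le8$ and
$0<\eta\le\eta_0\le1/16$. Lemma \ref{mean} with exponent $2$ and (\ref{vl2}) give
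$\|w(z,\cdot)\|_{L^2(0,1)}\le C$. By (\ref{hb}) we can choose $\eta_0=\eta_0(p,M,A)$ so that
$|\E(\overline z)|\ge|\E(z)|/2$. Thus $w(\cdot,x)$ is holomorphic in the rectangle
$\Omega:=\{E+i\eta:1/8<E<8,\ |\eta|<\eta_0\}$, and $|w(\overline z,x)|\le2|w(z,x)|$ for $z$ in its
upper half. By Lemma \ref{mean}, Fubini's theorem and (\ref{wr}),
\[
\iint_\Omega|w(E+i\eta,x)|^r\,dE\,d\eta\le C\,\Psi(x)^r .
\]
As $|w|^r$ is subharmonic, $|w(z,x)|\le C\Psi(x)$ within distance $\eta_0/2$ of $[1/4,4]$. By Cauchy's
estimate $|\partial_Ew(E,x)|\le C\Psi(x)$ on $[1/4,4]$. Now (\ref{psiw}) gives
$\|\psi(\cdot,x)\|_\CC\le C\Psi(x)$.\bull

We fix a smooth $\chi\ge0$, supported in $[1/2,2]$, with $\sum_{n\in{\bf Z}}\chi(2^{-n}k)=1$ for
$k>0$. The next lemma combines stationary phase with Bernstein's argument for the absolute
convergence of Fourier integrals.

\begin{lemma}\label{sp}
Let $\varphi_0\in\CC$, $\lambda>0$ and $\varphi(k):=(\chi\varphi_0)(k/\lambda)$. Then for all $y\in\R$,
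\[
\left|\int e^{-ik^2+iky}\varphi(k)\,dk-\sqrt{\pi/i}\;e^{iy^2/4}\varphi(y/2)\right|\le
C\lambda^{-1/8}\|\varphi_0\|_\CC .
\]
\end{lemma}

\pf{Proof} Write $\varphi(k)=\int\hat\varphi(s)e^{iks}ds$. Since $2/3<3/4$, the norm of
$\chi\varphi_0$ in the $L^2$-Sobolev space of order $2/3$ is at most $C\|\varphi_0\|_\CC$. Since
$2/3>1/2+1/8$, the Schwarz inequality and scaling give $\hat\varphi\in L^1$ and
$\int|s|^{1/8}|\hat\varphi(s)|\,ds\le C\lambda^{-1/8}\|\varphi_0\|_\CC$. By Fresnel's formula the
integral in the lemma equals
\[
\sqrt{\pi/i}\;e^{iy^2/4}\int\hat\varphi(s)\,e^{isy/2}\,e^{is^2/4}\,ds .
\]
It remains to use $|e^{is^2/4}-1|\le2|s|^{1/8}$.\bull

Let $\rho$ be a smooth real function equal to $0$ on $(0,2]$ and to $1$ on $[4,\infty)$. We split
\[
\psi=\psi_\inn+\psi_\out,\qquad\psi_\out(k,x):=\rho(kx)\psi(k,x)=\im\left(a(k,x)e^{ikx}\right),
\]
where $a(k,x):=\rho(kx)e^{i\delta(k)}m(k,x)$. Correspondingly, $\F=\F_\inn+\F_\out$. Under
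(\ref{hille}), it follows from (\ref{mb}) that $a$ is bounded and that
\[
|\psi_\out(k,x)-\sin(kx+\delta(k))|\le C\min\big(1,(kx)^{-1}\big).
\]
The right-hand side is the kernel of a bounded operator on $L^2$, by Schur's test with the function
$x^{-1/2}$. So is $\sin(kx+\delta(k))$, by Plancherel's theorem. By interpolation, and without using
(\ref{hy}),
\begin{equation}\label{fout}
\|\F_\out\|_{{\cal B}(L^s,L^{s'})}\le C(M),\qquad1\le s\le2 .
\end{equation}

\pf{Proof of Theorem \ref{t1}} Necessity is Proposition \ref{nec}. Assume (\ref{hy}). All constants
below depend only on $p,M,A$. By scaling and complex conjugation it is therefore enough to treat
$t=1$.

Let $\Psi_\lambda(x):=\|\psi_\inn(\lambda\,\cdot,x)\|_\CC$, which vanishes for $x\ge8/\lambda$. Note
that $a(\lambda\,\cdot,x)$ vanishes on $[1/2,2]$ for $x\le1/\lambda$. Applying (\ref{mh}) and
Proposition \ref{reg} to the rescaled operator we obtain
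\begin{equation}\label{scaled}
\sup_x\|a(\lambda\,\cdot,x)\|_\CC\le C,\qquad\|\Psi_\lambda\|_q\le C\lambda^{-1/q} .
\end{equation}

Let $\lambda$ run over $1,2,4,\dots$. The function $\chi_0(k):=1-\sum_\lambda\chi(k/\lambda)$ vanishes
for $k\ge1$. By (\ref{hy}) and H\"older's inequality, $\F^*e^{-ik^2}\chi_0\F$ has norm at most $A^2$
from $L^p$ to $L^q$. Put $\chi_\Lambda(k):=\sum_{\lambda\le\Lambda}\chi(k/\lambda)$. By (\ref{stone})
it suffices to bound
\[
T_{\alpha,\beta}:=\F_\alpha^*\,e^{-ik^2}\chi_\Lambda\,\F_\beta,\qquad\alpha,\beta\in\{\inn,\out\},
\]
from $L^p$ to $L^q$, uniformly in $\Lambda\ge1$. The kernel of $T_{\alpha,\beta}$ is the sum over
$\lambda\le\Lambda$ of
\[
K_\lambda^{\alpha,\beta}(x,y):=\frac2\pi\int e^{-ik^2}\chi(k/\lambda)\,\psi_\alpha(k,x)\,
\psi_\beta(k,y)\,dk .
\]
Recall that the norm of an integral operator from $L^p$ to $L^q$ is at most the norm of its kernel in
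$L^q(dx\,dy)$.

{\it The term $T_{\out,\out}$.} Here $K_\lambda^{\out,\out}$ is a sum of four integrals as in Lemma
\ref{sp}, with $\pm x\pm y$ in place of $y$ and with $\|\varphi_0\|_\CC\le C$. For fixed $x,y$ and
fixed signs, the leading term is bounded, and it is nonzero for at most two values of $\lambda$. The
errors are $O(\lambda^{-1/8})$. Hence the kernel of $T_{\out,\out}$ is uniformly bounded. By
(\ref{fout}) this operator is also uniformly bounded on $L^2$, and we interpolate.

{\it The term $T_{\inn,\inn}$.} Lemma \ref{sp} with $y=0$ gives
$|K_\lambda^{\inn,\inn}(x,y)|\le C\lambda^{-1/8}\Psi_\lambda(x)\Psi_\lambda(y)$. By (\ref{scaled}) the
norms of these kernels in $L^q(dx\,dy)$ are summable.

{\it The term $T_{\inn,\out}$.} By Lemma \ref{sp}, with an absolute constant $c_0$,
\[
K_\lambda^{\inn,\out}(x,y)=c_0\,e^{iy^2/4}\chi(y/2\lambda)\,a(y/2,y)\,\psi_\inn(y/2,x)
+R_\lambda(x,y),
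\]
where $|R_\lambda(x,y)|\le C\lambda^{-1/8}\Psi_\lambda(x)$. The leading terms add up to
$\psi_\inn(y/2,x)$ times a uniformly bounded function of $y$. They give a bounded operator from $L^p$
to $L^q$, because $\F_\inn^*=\F^*-\F_\out^*$ is bounded by (\ref{hy}) and (\ref{fout}).

As $\F_\out^*$ is bounded on $L^2$, we have
$\|K_\lambda^{\inn,\out}(x,\cdot)\|_2\le C\lambda^{1/2}\Psi_\lambda(x)$. The leading term satisfies
the same bound, and therefore so does $R_\lambda$. Combining the $L^2$ and $L^\infty$ bounds we get
\[
\|R_\lambda(x,\cdot)\|_q\le C\lambda^{1/q-\sigma/4}\,\Psi_\lambda(x).
\]
By (\ref{scaled}), $\|R_\lambda\|_{L^q(dx\,dy)}\le C\lambda^{-\sigma/4}$. This is summable since
$\sigma>0$.

Finally, $T_{\out,\inn}$ is the transpose of $T_{\inn,\out}$.\bull

\section{The Zero-Energy Condition}

In this section $V$ satisfies (\ref{hille}). For a function $g$ let $Y_g(x):=(g(x),xg'(x))$. The
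equation $\tau g=Eg$ reads
\begin{equation}\label{sys}
Y_g'=B_E\,Y_g,\qquad B_E(x):=\begin{pmatrix}0&1/x\\x(V-E)&1/x\end{pmatrix}.
\end{equation}
If $g$ is a real solution and $|E|x^2\le16$, then, with constants that depend only on $M$,
\begin{equation}\label{loc}
|Y_g(y)|\asymp|Y_g(x)|\asymp x^{-1/r}\|g\|_{L^r(x,2x)},\qquad x\le y\le2x,\quad1\le r\le\infty .
\end{equation}
To see this, rescale to $x=1$. The first relation, and the upper bound for the norm, follow from
Gronwall's inequality. On $[1,2]$ we have $\sup|g'|\le2\sup|g|+\int|g''|\le C\sup|g|$. So
$|g|\ge\frac12\sup|g|$ on an interval of fixed length, which gives the lower bound.

Let $u$ be a nontrivial real solution of $\tau u=0$, and let $N:=|Y_u|$. By (\ref{loc}), $(Z_r)$ is
equivalent to
\begin{equation}\label{zn}
\|N\|_{L^r(0,R)}\le CR^{1/r}N(R),\qquad R>0 .
\end{equation}
This in turn is equivalent to
\begin{equation}\label{pow}
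N(x)\le C\,(y/x)^bN(y),\qquad0<x\le y,
\end{equation}
with $b=0$ if $r=\infty$, and with some $b\in[0,1/r)$ if $r<\infty$. Only the passage from (\ref{zn})
to (\ref{pow}) for $r<\infty$ needs an argument. The function $S(R):=\int_0^RN^r$ satisfies
$S\le C_0RS'$ with some $C_0\ge1$. Hence
\[
xN(x)^r\le CS(x)\le C(x/y)^{1/C_0}S(y)\le C(x/y)^{1/C_0}\,yN(y)^r,
\]
which is (\ref{pow}). In particular, $(Z_r)$ implies $(Z_2)$.

\begin{lemma}\label{volt}
Suppose that $u$ is equal near zero to a function in $D(H)$, and that it satisfies $(Z_2)$. Then $H$
is admissible, and
\begin{equation}\label{two}
|Y_{\psi(k,\cdot)}(x)|\asymp N(x)/N(1/k),\qquad kx\le4 .
\end{equation}
The constants depend only on $M$ and on the constant in $(Z_2)$.
\end{lemma}

\pf{Proof} We have (\ref{pow}) with $b<1/2$. Let $\Gamma(\cdot,s)$ solve $\tau\Gamma=0$ with value
$0$ and derivative $1$ at $s$. Write $Y_\Gamma=\alpha Y_u+\gamma Y_u^\perp$, where
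$Y_u^\perp:=(-xu',u)$. Since $[u,\Gamma]=u(s)$, we have $\gamma(x)=xu(s)/N(x)^2$. Moreover,
$|\alpha(s)|\le s/N(s)$. Differentiating $\alpha N^2=Y_\Gamma\cdot Y_u$ we get
\[
\alpha'=\gamma N^{-2}\,Y_u\cdot(B_0+B_0^T)Y_u^\perp,\qquad|\alpha'|\le C(x^{-1}+x|V|)\,|\gamma| .
\]
Using (\ref{pow}) and $\int_0^xy^2|V|\,dy\le2Mx$, we obtain
\[
N(s)\,|Y_{\Gamma(\cdot,s)}(x)|\le Cx\,(x/s)^{2b}N(x),\qquad0<s\le x .
\]
Note that $\int_0^xx(x/s)^{2b}s^{2n}\,ds=x^{2n+2}/(2n+1-2b)$. Hence the equation
\[
\phi(z,x)=u(x)-z\int_0^x\Gamma(x,s)\,\phi(z,s)\,ds
\]
can be solved by iteration. This gives a solution of $\tau\phi=z\phi$, entire in $z$, such that
\begin{equation}\label{pert}
|Y_{\phi(z,\cdot)}(x)-Y_u(x)|\le\big(e^{C|z|x^2}-1\big)N(x).
\end{equation}
It is square integrable near zero, and $[u,\phi](x)=-z\int_0^xu\phi\to0$ as $x\to0$. So it satisfies
the boundary condition, if there is one, and $H$ is admissible.

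By (\ref{pert}), $|Y_{\phi(k^2,\cdot)}(x)|\asymp N(x)$ when $kx$ is small. By (\ref{loc}) this extends
to $kx\le4$. It remains to check that $|Y_\psi(1/k)|\asymp1$. By (\ref{mb}) and (\ref{psi}),
$|Y_\psi(1/k)|\le|Y_f(1/k)|\le C$. On the other hand,
$1=k^{-1}|[f,\psi]|\le|Y_f(1/k)|\,|Y_\psi(1/k)|$.\bull

\pf{Proof of Theorem \ref{t2}} Assume $(Z_q)$. By (\ref{pow}) and (\ref{two}),
$|\psi_\inn(k,x)|\le C(kx)^{-b}1_{\{kx\le4\}}$. If $q=\infty$, then $b=0$ and $\psi_\inn$ is bounded.
If $q<\infty$, then $b<1/q$ and
\[
k^{1/q}|\F_\inn g(k)|\le C\int_0^{4/k}(kx)^{1/q-b}\;x^{1/p}|g(x)|\,\frac{dx}x .
\]
Young's inequality on the multiplicative group $\R^+$ shows that $\F_\inn$ is bounded from $L^p$ to
$L^q$. In both cases (\ref{fout}) gives (\ref{hy}), and Theorem \ref{t1} gives (\ref{disp}).

Conversely, assume (\ref{disp}), and hence (\ref{hy}). By Proposition \ref{reg} and scaling,
$\|\psi(k,\cdot)\|_{L^q(0,1/k)}\le Ck^{-1/q}$. If $(Z_2)$ holds, then (\ref{loc}) and (\ref{two}) turn
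this into (\ref{zn}) with $r=q$ and $R=1/k$.

It remains to derive $(Z_2)$ when there are finitely many eigenvalues, all different from zero. Let
$h:=\zeta(\cdot/R)u$. By (\ref{loc}), $\|Hh\|_2\le CR^{-3/2}N(R)$. Let $\Pi$ be the spectral projector
for $[-\epsilon R^{-2},\epsilon R^{-2}]$. As in Lemma \ref{quasi},
\[
\|\Pi P_ch\|_2\le(2\sqrt\epsilon)^\sigma A\,\|h\|_2\le\|h\|_2/4
\]
for a small fixed $\epsilon$. We also have $\|\Pi(1-P_c)h\|_2\le\|h\|_2/4$ if $R$ is large or small.
For large $R$ this is because $\Pi(1-P_c)=0$. For small $R$ it is because the eigenfunctions have
small norm in $L^2(0,2R)$. For these $R$,
\[
\|u\|_{L^2(0,R)}\le\|h\|_2\le2\epsilon^{-1}R^2\|Hh\|_2\le CR^{1/2}N(R).
\]
For $R$ in a compact subset of $\R^+$ the bound for $u$ follows by continuity.\bull

In the next proofs we use Levinson's asymptotic theorem (\cite{cl}, Chapter 3, Theorem 8.1) in the
following form. Let $V=l(l+1)x^{-2}+V_1$, where $l>-1/2$ and $V_1$ satisfies (\ref{moment}). In the
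variable $\log x$, the system (\ref{sys}) with $E=0$ is an integrable perturbation of a constant
system with eigenvalues $l+1$ and $-l$. Hence, for every $u$, near each of the two ends of $\R^+$,
\begin{equation}\label{lev}
\hbox{either}\quad N(x)\asymp x^{l+1}\quad\hbox{or}\quad N(x)\asymp x^{-l}.
\end{equation}

\pf{Proof of Corollary \ref{c1}} (a) By (\ref{lev}) with $l=0$, every $u$ satisfies (\ref{pow}) with
$b=0$.

(b) For $0<\epsilon<1/2$ let $u_\epsilon$ solve $\tau u_\epsilon=0$ on $[\epsilon,\infty)$, with
$u_\epsilon(\epsilon)=0$ and $u_\epsilon'(\epsilon)>0$. We set $u_\epsilon=0$ on $(0,\epsilon)$. Let
$x>\epsilon$. Apply the Hardy inequality to the function that equals $u_\epsilon$ on $(0,x]$, is
linear on $[x,x+L]$, and vanishes from $x+L$ on. We get
\[
u_\epsilon(x)u_\epsilon'(x)=\int_\epsilon^x\big((u_\epsilon')^2+Vu_\epsilon^2\big)\ge
-u_\epsilon(x)^2/L .
\]
Letting $L\to\infty$ we see that $u_\epsilon$ is nondecreasing. Normalize it by $u_\epsilon(1)=1$. By
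(\ref{loc}), along some sequence $\epsilon\to0$ these functions converge to a nonnegative,
nondecreasing solution $u$ with $u(1)=1$. Then $\zeta u_\epsilon\to\zeta u$ in $L^2$. The quadratic form
of $H$ takes at $\zeta u_\epsilon$ the value $\int(\zeta')^2u_\epsilon^2$, which is bounded. So $\zeta u$
is in the form domain. It is also in the maximal domain of $\tau$, and therefore in $D(H)$. Since $u$ is
nondecreasing, $(Z_\infty)$ holds with constant $1$. We conclude by Lemma \ref{volt}, Theorem \ref{t2}
and interpolation.

(c) The equation $g''=cx^{-2}g$ has the exponents $1/2\pm\sqrt{1/4+c}$. They have positive real parts
if $c<0$, and they are $0$ and $1$ if $c=0$. Take $b=0$ in the first case and any $b\in(0,1/q)$ in the
second. For a large fixed $L$, all solutions satisfy $|Y_g(1)|\le\frac12L^b|Y_g(L)|$. As $x\to0$ or
$x\to\infty$, the potential $y\mapsto x^2V(xy)$ tends to $cy^{-2}$ in $L^1(1,L)$. Hence every $u$
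satisfies $N(x)\le L^bN(Lx)$ for all small and all large $x$. With (\ref{loc}) this gives
(\ref{pow}). In particular we are in the limit circle case, and Theorem \ref{t2} applies to every
realization.\bull

\pf{Proof of Corollary \ref{c2}} If $U$ is a Hardy weight, approximating $g(x)=\min(x,R)$ by test
functions gives $R\int_R^\infty U\le1$. For short-range potentials the Dirichlet realization is the
Friedrichs one. So sufficiency follows from Corollary \ref{c1}(a) and (b).

Suppose now that $\int xU=\infty$, and that the Hardy inequality fails for a test function supported
in $(0,a)$. Multiplying $U$ by suitable constants on the intervals $[2^na,2^{n+1}a)$, we find $U_1$,
supported in $[a,\infty)$, such that
\[
0\le U_1\le U,\qquad\int xU_1\,dx=\infty,\qquad\lim_{x\to\infty}x\int_x^{2x}U_1=0 .
\]
As $U_1\ge0$, the equation $g''=U_1g$ has a positive nonincreasing solution on $[a,\infty)$. The
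identity $g(a)-g(\infty)=\int_a^\infty(x-a)U_1g\,dx$ forces $g(\infty)=0$.

For $0\le\theta\le1$ let $V_\theta:=-\theta U1_{(0,a)}+U_1$. Let $u_\theta$ be the zero-energy
solution with $u_\theta(0)=0$ and $u_\theta'(0)=1$. Its Pr\"ufer angle $\arg(u_\theta'+iu_\theta)$ at
$a$ is continuous in $\theta$. It is smaller than $\pi/2$ for $\theta=0$. By Sturm's theorem it is
larger than $\pi$ for $\theta=1$. The angle of $g$ at $a$ lies in $[\pi/2,\pi)$. So for some $\theta$,
$u_\theta$ is a multiple of $g$ on $[a,\infty)$, and $(Z_\infty)$ fails. By the proof of Corollary
\ref{c1}(c) with $c=0$, $(Z_2)$ holds. By Theorem \ref{t2} the $L^1-L^\infty$ estimate fails for
$V_\theta$.\bull

\pf{Proof of Corollary \ref{c3}} The operator $H$ is admissible and has finitely many eigenvalues
(see \cite{ktt}, Sections 1 and 2). We use (\ref{lev}). If $N\asymp x^{l+1}$ at infinity, or if
$l\le0$, then $(Z_\infty)$ holds. So let $l>0$ and $N\asymp x^{-l}$ at infinity. If $l\le1/2$, zero is
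not an eigenvalue, and $(Z_q)$ holds exactly when $ql<1$. In these cases Theorem \ref{t2} gives the
result.

If $l>1/2$, zero is an eigenvalue. We remove it by double commutation \cite{gt}. Put
\[
\tilde u(x):=\frac{u(x)}{\int_x^\infty u^2},\qquad\tilde V:=V+2(u\tilde u)',\qquad
\tilde\phi:=\phi+\tilde u\int_0^xu\phi .
\]
Using $[u,\phi]=-z\int_0^xu\phi$, one checks by differentiation that
\[
-\tilde\phi''+\tilde V\tilde\phi=z\tilde\phi,\qquad\phi=\tilde\phi-u\int_0^x\tilde u\tilde\phi,\qquad
\tilde\phi(0,\cdot)=\|u\|_2^2\,\tilde u .
\]
We have $|\tilde V-V|\le C(1+x)^{-2}$. So $\tilde V$ satisfies (\ref{hille}) and, like $V$, it is in the
limit point case at zero. Its realization is admissible, with $\tilde\phi$ in the role of $\phi$. For
fixed $k>0$, $\tilde\phi(k^2,x)-\phi(k^2,x)=O(1/x)$ at infinity. Hence $\psi=c(k)\phi$ and
$\tilde\psi=c(k)\tilde\phi$ with the same $c(k)$, and
\[
\F^*=(1-T)\tilde\F^*,\qquad(Tg)(x):=u(x)\int_0^x\tilde ug\,dy .
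\]
The kernel of $T$ is bounded by $C(1+x)^{-l}(1+y)^{l-1}1_{\{y<x\}}$. By Hardy's inequality $T$ is
bounded on $L^q$, because $l>1/q$.

By (\ref{loc}), $|Y_{\tilde u}|\asymp x^{l+1}$ at zero and $|Y_{\tilde u}|\asymp x^{l-1}$ at infinity.
If $l\ge1$, or if $q(1-l)<1$, then $\tilde u$ satisfies $(Z_q)$. So (\ref{hy}) holds for $\tilde\F$, and
hence for $\F$. In the remaining case $\tilde u$ still satisfies $(Z_2)$, and (\ref{two}) at $x=1$ gives
$c(k)\asymp k^{l-1}$ for small $k$. Take $g\in C_0^\infty(\R^+)$ with $\int ug\ne0$. Then
$|\F g(k)|\asymp k^{l-1}$ for small $k$, and $\F g\notin L^q$. Theorem \ref{t1} completes the
proof.\bull

\section{Nonnegative Potentials}

In this section $V\ge0$ is of short range and $H$ is the Dirichlet realization. We do not assume
(\ref{hille}). The quadratic form of $H$ is $Q(g):=\int(|g'|^2+V|g|^2)$, and $P_c=I$. Let $H_X$ be the
Dirichlet realization of $\tau$ on $(0,X)$, and let $\kappa(X)^2$ be its lowest eigenvalue. The function
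$\kappa$ is nonincreasing, and $\kappa(X)\ge\pi/X$. The proof of the next proposition uses two
classical tools, IMS localization \cite{cfks} and the finite speed of propagation of waves \cite{cgt}.

\begin{prop}\label{ground}
If (\ref{hy}) holds for some $p<2$, then $\kappa(X)\le C_2/X$ for $X\ge2$, with $C_2=C_2(p,A)\ge\pi$.
\end{prop}

\pf{Proof} Let $K\ge1$ be a large constant, to be chosen in terms of $p$ and $A$. Given $X>0$, put
$\ell:=\pi^2K/\kappa(X)$ and $L:=K\ell$. We claim that
\begin{equation}\label{drop}
\kappa_+:=\kappa(X+L)<\kappa(X)-\frac1{2L}.
\end{equation}

Let $g$ be the normalized ground state of $H_X$. For $a\in\R$ let $c_a(x):=\cos(\pi(x-a)/\ell)$ if
$|x-a|<\ell/2$, and $c_a(x):=0$ otherwise. Then
\[
\int_\R\|c_ag\|_2^2\,da=\frac\ell2,\qquad
\int_\R Q(c_ag)\,da=\frac\ell2\Big(\kappa(X)^2+\frac{\pi^2}{\ell^2}\Big).
\]
So there is $h$ with $\|h\|_2=1$, supported in a subinterval of $[0,X]$ of length at most $\ell$, such
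that
\[
Q(h)^{1/2}\le\kappa(X)+\frac{\pi^2}{2\ell^2\kappa(X)}=\kappa(X)+\frac1{2L}.
\]
Let $\mu$ be the spectral measure of $h$ for $\sqrt{H_{X+L}}$. It is a probability measure on
$[\kappa_+,\infty)$, and $\int k\,d\mu\le Q(h)^{1/2}$. Suppose that (\ref{drop}) is false. Then
$\int|k-\kappa_+|\,d\mu\le1/L$. We define
\[
\Phi(s):=\Big(\frac{\sin(s/2)}{s/2}\Big)^2,\qquad
\Phi_L(k):=\Phi(L(k-\kappa_+))+\Phi(L(k+\kappa_+)).
\]
Since $\Phi(s)\ge1-|s|/2$, we have $\int\Phi_L\,d\mu\ge1/2$.

As $V\ge0$, the local energy inequality shows that $\cos(t\sqrt H)h$ vanishes for $x>X+|t|$. Hence it is
equal to $\cos(t\sqrt{H_{X+L}})h$ for $|t|\le L$. The function $\Phi_L$ is even, and its Fourier
transform is supported in $[-L,L]$. It follows that $\Phi_L(\sqrt H)h=\Phi_L(\sqrt{H_{X+L}})h$. By
(\ref{stone}), (\ref{hy}) and H\"older's inequality,
\[
\frac12\le\int_0^\infty\Phi_L\,|\F h|^2\,dk\le\|\Phi_L\|_{1/(2\sigma)}\,A^2\|h\|_p^2\le
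CA^2(\ell/L)^{2\sigma}=CA^2K^{-2\sigma}.
\]
This is impossible for large $K$, and (\ref{drop}) is proved.

Let $B:=\pi^2K^2$, $X_0:=1$ and $X_{n+1}:=X_n+B/\kappa(X_n)$. Then $X_n\to\infty$, and (\ref{drop}) says
that $\kappa(X_{n+1})\le(1-\frac1{2B})\kappa(X_n)$. Summing a geometric series we get
$X_{n+1}-1\le2B^2/\kappa(X_n)$. For $X_n<X\le X_{n+1}$ this gives
$\kappa(X)\le\kappa(X_n)\le2B^2/(X-1)$.\bull

\pf{Proof of Theorem \ref{t3}} By Corollary \ref{c1}(b), (iii) implies (ii), and (ii) clearly implies
(i). Assume (i). By Proposition \ref{nec}, (\ref{hy}) holds. Let $\epsilon:=\pi/(6C_2)$. We show that
\begin{equation}\label{wall}
R\int_R^{(1+\epsilon)R}V\,dx\le C,\qquad R\ge2 .
\end{equation}
Adding these bounds over a geometric sequence, and using $\int_0^2xV\,dx<\infty$, we then obtain (iii).

We apply Proposition \ref{ground} with $X=R$, and then we rescale so that $R=1$. Thus
$\kappa(1)\le C_2$. Let $a:=1+3\epsilon\le2$ and $k:=\kappa(a)\in[\pi/2,C_2]$. Let $h$ be the positive
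normalized ground state of $H_a$. Since $3\epsilon k\le\pi/2$, the function $s(x):=\sin k(a-x)$ is
positive and decreasing on $[1,a)$. We have $[s,h]'=Vsh\ge0$ there, and $[s,h](a)=0$. Hence
$sh'\le s'h\le0$, and $h$ is nonincreasing on $[1,a]$. With $h_0:=h(1+\epsilon)$ it follows that
\begin{equation}\label{h0}
h_0^2\int_1^{1+\epsilon}V\,dx\le Q(h)\le C_2^2 .
\end{equation}

Let $\xi$ be smooth, equal to $1$ on $(0,1+\epsilon]$ and to $0$ on $[1+2\epsilon,\infty)$. Multiply
$\tau h=k^2h$ by $(\xi')^2h$ and integrate. Since $V\ge0$, we get
\[
\int(\xi'h')^2\le2k^2\int(\xi'h)^2+4\int(\xi''h)^2\le Ch_0^2 .
\]
So $\|(H-k^2)\xi h\|_2\le Ch_0$, and Lemma \ref{quasi} gives $\|\xi h\|_2\le Ch_0$. Also
$\|(1-\xi)h\|_2\le Ch_0$. As $\|h\|_2=1$, we conclude that $h_0\ge1/C$. Now (\ref{h0}) gives
(\ref{wall}).\bull

\section{The Sobolev and Strichartz Estimates}

We reduce the Sobolev estimate to Theorem \ref{t1} for a second operator, by means of a Darboux
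transformation \cite{de}.

\pf{Proof of Theorem \ref{t4}} The form domain of $H$ is $W^{(0)}_{1,2}$, and $e^{-itH}P_c$ is uniformly
bounded on it. So we may assume $p<2$. Fix $\beta>0$ so large that
$\int\min(x,1/\beta)|V|\,dx\le1/3$. By (\ref{jost}), $1/2\le m(i\beta,x)\le3/2$ for all $x$. We define
\[
h:=f(i\beta,\cdot),\qquad\omega:=-h'/h,\qquad\D:=\frac d{dx}+\omega,\qquad\D^\dagger:=-\frac d{dx}+\omega .
\]
Then
\[
\D^\dagger\D=\tau+\beta^2,\qquad\D\D^\dagger=-\frac{d^2}{dx^2}+\tilde V+\beta^2,\qquad
\tilde V:=2(\omega^2-\beta^2)-V .
\]
By (\ref{jost}), $|\omega-\beta|\le3\nu$, where $\nu(x):=\int_x^\infty e^{-2\beta(y-x)}|V(y)|\,dy$. This
function satisfies
\[
\nu\in L^1,\qquad\nu(x)\le M/x,\qquad\int_x^\infty\nu\le M/(2\beta x).
\]
Hence $\tilde V$ is of short range and satisfies (\ref{hille}).

The function $\tilde\phi:=\D\phi$ solves $-\tilde\phi''+\tilde V\tilde\phi=z\tilde\phi$. It is nontrivial
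because $h(0)\ne0$. It is bounded near zero because $\phi=O(x)$ and $\phi'=O(1)$. Since
$\tilde\phi'=\omega\tilde\phi-(z+\beta^2)\phi$, the Wronskian
$[\tilde\phi(0,\cdot),\tilde\phi(z,\cdot)]$ tends to $0$ at the origin. Let $\tilde H$ be the realization
with potential $\tilde V$ and boundary condition $[\tilde\phi(0,\cdot),g](0+)=0$. It is admissible, and
its generalized eigenfunctions are
\begin{equation}\label{tpsi}
\tilde\psi(k,x)=\frac{\D\psi(k,x)}{\sqrt{k^2+\beta^2}}
=\sqrt{k^2+\beta^2}\int_x^\infty\frac{h(y)}{h(x)}\,\psi(k,y)\,dy .
\end{equation}

We check (\ref{hy}) for $\tilde\F$. For the part $k\le1$ it follows from (\ref{hy}) for $\F^*$ and from
(\ref{tpsi}), since $h(y)/h(x)\le3e^{-\beta(y-x)}$. For the part $k\ge1$ it is enough, by interpolation,
to show that $\tilde\psi$ is bounded. When $kx\ge1$ this follows from (\ref{mb}). When $x\le1/k\le1$ we
apply (\ref{lev}) and Lemma \ref{volt} to the potential $\tilde V1_{(0,1)}$, with the same boundary
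condition. They give $|Y_{\tilde\psi}(x)|\le C|Y_{\tilde\psi}(1/k)|\le C$. By Theorem \ref{t1},
$\tilde H$ satisfies (\ref{disp}).

For $g\in C_0^\infty(\R^+)$, integration by parts gives
\[
\tilde\F\D g=\sqrt{k^2+\beta^2}\,\F g,\qquad\F\D^\dagger g=\sqrt{k^2+\beta^2}\,\tilde\F g .
\]
Let $g_t:=e^{-itH}P_cg\in W^{(0)}_{1,2}$. By these identities and (\ref{stone}),
$\D g_t=e^{-it\tilde H}\tilde P_c\,\D g$. Therefore
\[
\|g_t\|_q+\|\D g_t\|_q\le C|t|^{-\sigma}\big(\|g\|_p+\|\D g\|_p\big).
\]
We have $\|\nu g\|_p\le C\|g'\|_p$. For $p>1$ this is Hardy's inequality, and for $p=1$ it follows from
$\nu\in L^1$. So $\|\D g\|_p\le C\|g\|_{W_{1,p}}$. Finally, $g_t(x)=h(x)\int_0^xh^{-1}\D g_t$, and hence
\[
|g_t'(x)|\le|\D g_t(x)|+\beta|g_t(x)|+\frac{9M}x\int_0^x|\D g_t|\,dy .
\]
By Hardy's inequality, $\|g_t'\|_q\le C(\|g_t\|_q+\|\D g_t\|_q)$. The theorem follows by density.\bull

As in \cite{we}, we end with the resulting space-time bounds. They apply, for instance, in the cases of
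Corollary \ref{c1} where $p=1$ is allowed.

\begin{prop}(Strichartz estimates).
Let $V$ satisfy (\ref{hille}), let $H$ be admissible, and let $\psi$ be bounded. Let
$2\le s_n\le\infty$ and $2/r_n+1/s_n=1/2$ for $n=1,2$. Then
\begin{gather*}
\|e^{-itH}P_cg\|_{L^{r_1}(\R,L^{s_1})}\le C\|g\|_2,\\
\Big\|\int_0^te^{-i(t-t_1)H}P_c\,G(t_1)\,dt_1\Big\|_{L^{r_1}(\R,L^{s_1})}\le
C\|G\|_{L^{r_2'}(\R,L^{s_2'})} .
\end{gather*}
\end{prop}

\pf{Proof} By Theorem 1.2 of \cite{kt}, these bounds follow from the uniform $L^2$ bound for
$e^{-itH}P_c$ and its $L^1-L^\infty$ decay at the rate $|t|^{-1/2}$. The latter is given by Theorem
\ref{t1}.\bull

\end{document}
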